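\documentclass[reqno]{amsart}
\usepackage{amssymb,fullpage}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\numberwithin{equation}{section}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\fR}{\mathfrak R}
\newcommand{\fb}{\mathfrak b}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\oY}{\overline Y}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}

\title{Connected components of generalized strata of differentials on disconnected surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
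A level of a multi-scale differential is usually disconnected, and its residue conditions tie together poles on different surfaces. Lee and Wong classified the components of generalized strata of connected surfaces and posed the disconnected case as a problem. We determine the components of a generalized stratum of disconnected surfaces in terms of those of its connected factors. The answer is complete when there are no simple poles, and in general apart from an explicit family of pairs of spheres. Two new kinds of invariants occur: isomorphisms between pairs of spheres, and roots of monomials in the residues at simple poles.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\mu=(\mu_v)_{v\in\cV}$ be a finite collection of signatures, where $\mu_v$ is a partition of $2g_v-2$ with at least one nonnegative entry. Let $\cH(\mu_v)$ be the stratum of differentials $(X_v,\omega_v)$ with labeled zeroes and poles of these orders. Marked points of order $0$ are allowed, but are not counted as zeroes. We write $b_p$ for the order of a pole $p$, and $r_p$ for its residue, normalized as the period of a small loop. A partition $\fR$ of the set of all poles defines the \emph{generalized stratum}
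\[
\cH(\mu^\fR)=\Big\{(\omega_v)\in\prod_{v\in\cV}\cH(\mu_v):\ \sum_{p\in R}r_p=0\text{ for every part }R\text{ of }\fR\Big\}.
\]
It has the same connected components as its projectivization. These spaces parametrize the levels of multi-scale differentials \cite{BCGGM,CMZ}. For a single surface we separate the parts by bars, as in $(3\mid-1,-1,-1\mid-2)$.

For a single surface, the components were classified by Kontsevich--Zorich \cite{KZ} and Boissy \cite{Bo} without residue conditions, by Lee \cite{Lee} when all residues vanish, and by Lee--Wong \cite{LW} for all $\fR$. These works leave out the residueless strata of genus zero. The disconnected case is posed in \cite[Section 1.3]{LW}, and it is the subject of this paper.

A disconnected stratum is a fiber product of connected ones over spaces of residues, so the problem concerns the monodromy of residue maps. The closest earlier results are for ordinary strata of genus zero. Gendron--Tahar \cite{GT} computed this monodromy for one zero and three poles. Chen--Gendron--Prado--Tahar \cite[Theorem 1.7]{CGPT} found the components of the general fiber for at least two zeroes.

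We proceed as follows.
\begin{itemize}
\item We show that the monodromy on the components of the fibers of the projectivized residue map is cyclic and explicit, except for one class of spheres, which we call rigid.
\item We show that the non-abelian part of the monodromy of a rigid sphere interacts with at most one other surface, its twin.
\item We decompose the fiber product of two twins by induction, starting from one-dimensional strata.
\end{itemize}

\subsection{Main theorems}

Let $G$ be the bipartite graph with vertex set $\cV\sqcup\fR$ in which each pole is an edge, joining its surface to its part. The residue vectors allowed by $\fR$ and by the residue theorem form the space $V=H_1(G,\CC)$. Let $\fR_v$ be the partition of the poles of $X_v$ in which two poles share a part if they lie on a common embedded cycle of $G$. Then $\cH(\mu^\fR)\subset\prod_v\cH(\mu_v^{\fR_v})$. For a tuple $\underline{\cC}=(\cC_v)$ of connected components of these factors, set
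\[
\cH_{\underline\cC}=\cH(\mu^\fR)\cap\prod_v\cC_v .
\]
The stratum is the disjoint union of these open and closed subsets, so it suffices to find their components.

\begin{definition}
A part is \emph{large} if it has at least three poles. The signature $\mu_v^{\fR_v}$ is \emph{rigid} if it has genus zero, one zero and one large part $R_v$, and all its other parts are singletons.

Two distinct rigid vertices $v,w$ are \emph{twins} if there is a bijection $p\mapsto p'$ from $R_v$ to $R_w$ with $r_p+r_{p'}=0$ on $V$. We then identify $R_v$ with $R_w$. A \emph{relabeling} is an extension of this bijection to all poles of $X_v$ and $X_w$ that preserves the orders of all poles. The twins are \emph{identical} if a relabeling exists.
\end{definition}

Identical twins have $\sigma_v=\prod_c n_c!$ relabelings, where $n_c$ is the number of residueless poles of order $c$ on $X_v$.

\begin{theorem}\label{Thm:nosimple}
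If $\mu$ has no simple poles, then $\cH_{\underline\cC}$ has exactly $\prod(1+\sigma_v)$ connected components, where the product runs over the pairs $\{v,w\}$ of identical twins. A component is determined by recording, for each such pair, whether $(X_w,\omega_w)\cong(X_v,-\omega_v)$ on the whole component, and if so by which relabeling.
\end{theorem}

Simple poles give further invariants. The following groups extend the two families of \cite[Theorem 1.7]{CGPT}.

\begin{definition}\label{Def:theta}
Let $\Theta_v$ be the following cyclic group of $\QQ/\ZZ$-valued functions on the poles of $X_v$.
\begin{itemize}
\item[(i)] Suppose that $g_v=0$ and that $X_v$ has exactly two simple poles $p,q$, both in one large part. Let $d$ be the greatest common divisor of the other orders in $\mu_v$. The generator is $1/d$ at $p$, $-1/d$ at $q$, and $0$ elsewhere.
\item[(ii)] Suppose that (i) does not apply, that all orders other than $-1$ are even, and that each part of $\fR_v$ has an even number of simple poles. The generator is $1/2$ at the simple poles in large parts, and $0$ elsewhere.
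\item[(iii)] Otherwise $\Theta_v=0$.
\end{itemize}
A function $\theta$ on the poles is \emph{balanced} if it sums to zero over each class of poles whose residues agree up to sign on $V$.
\end{definition}

For twins $v,w$, let $\nu(v,w)$ be the number of components of the generalized stratum formed by $X_v$ and $X_w$ alone, with opposite residues at corresponding poles of the large parts and zero residues elsewhere.

\begin{theorem}\label{Thm:general}
For any $\mu^\fR$, the number of connected components of $\cH_{\underline\cC}$ is
\[
\#\Big\{\theta\in\bigoplus_{v\text{ without a twin}}\Theta_v:\ \theta\text{ is balanced}\Big\}\cdot\prod_{\{v,w\}\text{ twins}}\nu(v,w).
\]
\end{theorem}

The invariant attached to a balanced $\theta$ is the ratio of two determinations of $\prod r_p^{\theta_p}$, one defined on $\prod\cC_v$ and the other on $V$.

\begin{definition}
A rigid signature is \emph{thin} if the orders in its large part are $(1,1,e)$ for some $e\ge1$, or $(1,1,1,1)$. It is \emph{special} if it is thin and has a residueless pole.
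\end{definition}

\begin{theorem}\label{Thm:twins}
If the twins $v,w$ are not both special, then $\nu(v,w)=|\Theta_v\cap\Theta_w|+\iota$, where
\begin{itemize}
\item $\iota=\sigma_v$ if the twins are identical and not thin;
\item $\iota=1$ if their signatures are $(4\mid-2,-2,-2)$ and $(3\mid-1,-1,-1\mid-2)$;
\item $\iota=0$ otherwise.
\end{itemize}
\end{theorem}

For example, take two spheres of signature $(g-1,-1^{g+1})$ with opposite residues. Then $\nu=2$ for $g=3$ and for even $g\ge4$, and $\nu=3$ for odd $g\geq5$. These are also the numbers of components of $\cH(g-1,g-1)$, in whose boundary such pairs occur.

We do not evaluate $\nu(v,w)$ when both twins are special. This is the only factor in Theorem~\ref{Thm:general} that is left undetermined, and it concerns projectivized strata of dimension one or two. The components $\cC_v$ are the input of our theorems. In particular, we do not address the conjecture of \cite{LW} on residueless strata of genus zero.

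\subsection{Structure of the paper}
\begin{itemize}
\item Section~\ref{Sec:prelim} collects facts on degenerations and defines the residue covers.
\item Section~\ref{Sec:base} states the result for one-dimensional strata.
\item Sections~\ref{Sec:rigid} and~\ref{Sec:nonrigid} study the residue covers of rigid and non-rigid strata.
\item Section~\ref{Sec:twins} proves Theorem~\ref{Thm:twins}, assuming Section~\ref{Sec:base}.
\item Section~\ref{Sec:general} proves Theorems~\ref{Thm:general} and~\ref{Thm:nosimple}.
\item Section~\ref{Sec:C} proves the result stated in Section~\ref{Sec:base}.
\end{itemize}

\subsection{Motivation and future work}

Up to automorphisms of its level graph, an open boundary stratum of the multi-scale compactification is a finite cover of the product of its projectivized levels. The fiber is the set of classes of prong-matchings. For a holomorphic stratum, Theorem~\ref{Thm:nosimple} applies to every level of every level graph without horizontal edges. If all edges are horizontal, then no special signature and no prong-matching occurs. Our theorems and \cite{LW} then list the irreducible components of the boundary stratum with labeled nodes. For general level graphs, the monodromy of the prong-matchings remains to be computed.

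\section{Degeneration of flat surfaces and residue covers}\label{Sec:prelim}

Until Section~\ref{Sec:general}, a signature is that of a connected surface. If it has a large part, then it has a zero, and we forget the marked points of order $0$. Forgetting them has connected fibers, so it changes none of the sets of components below.

\subsection{The multi-scale compactification}

A projectivized generalized stratum has a smooth orbifold compactification with normal crossings boundary. Its points are the multi-scale differentials satisfying the $\fR$-global residue condition \cite{BCGGM}, \cite[Proposition 4.2]{CMZ}. Near a two-level boundary divisor $\{t=0\}$, the lower level is scaled by $t^\ell$, where $\ell$ is the least common multiple of the numbers of prongs. Independent residues are among the period coordinates, so the residue map of a generalized stratum is a submersion.

\subsection{Strata with a large part}

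We need the classification of Lee and Wong only in the following case, where it has no exceptions and there are no hyperelliptic components.

\begin{theorem}[{\cite[Section 1.1]{LW}}]\label{Thm:LW}
Consider a nonempty stratum of genus $g$ with a large part, in which exactly $k$ parts are pairs of simple poles. Let $d$ be the greatest common divisor of the orders outside these pairs. Its components correspond
\begin{itemize}
\item to the indices in $\ZZ/d$, if $(g,k)=(0,1)$;
\item to the rotation numbers, which are the positive divisors of $d$, if $(g,k)=(1,0)$;
\item to the two spin parities, if $g+k\ge2$ and $d$ is even.
\end{itemize}
In all other cases the stratum is connected.
\end{theorem}

In genus zero, join the paired simple poles by disjoint arcs $\beta_1,\dots,\beta_k$, and let $\Ind$ denote the winding number. The theorem says that the components are distinguished by
\begin{equation}\label{eq:eps}
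\varepsilon=\sum_i\Ind\beta_i\in\ZZ/\delta ,
\end{equation}
where $\delta$ equals $1$, $d$ or $\gcd(2,d)$ for $k=0$, $k=1$ or $k\ge2$ respectively.

\subsection{Spheres with one zero}\label{Subsec:trees}

A sphere with one zero and real residues is cut by its saddle connections into polar domains. The dual graph is a plane tree whose vertices are the poles, and its edges are directed by the signs of the periods. A corner of angle $j\pi$ has \emph{width} $j$ and consists of $j$ \emph{sectors}. The width is odd exactly when the two adjacent edges both enter or both leave the vertex. The widths at a pole of order $b$ and valence $n$ add up to $2b-2+n$. Conversely, every such tree with positive edge lengths defines a differential \cite[Section 3]{GT}.

A residueless pole of order $b\ge2$ can be inserted into any edge, with widths $2C,2D$ for any positive $C,D$ with $C+D=b$. A short leaf can be attached at any sector, and its direction alternates from one sector to the next. These operations show that a single-zero stratum of genus zero is nonempty if some part is not a singleton and no singleton is a simple pole. By breaking up the zero and gluing pairs of simple poles, the same holds for any genus and any zeroes.

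If only two poles have nonzero residue, the tree is a path. We call such a surface a \emph{chain}. Up to scale, there are finitely many chains with given poles.

\subsection{Residue covers}

For a large part $R$, let $V_R=\{r\in\CC^R:\sum r_p=0\}$. A nonempty proper subset $I\subset R$ defines the form $h_I=\sum_{p\in I}r_p$ and the \emph{wall} $H_I=H_{R\setminus I}\subset\PP V_R$ on which it vanishes. The wall is \emph{simple} if $I$ or $R\setminus I$ is a single simple pole. Walls $H_I$ and $H_J$ \emph{cross} if both $I$ and $R\setminus I$ meet both $J$ and $R\setminus J$. Let $\Pi_R$ be the fundamental group of the complement of the walls, and let $T_I$ be a meridian of $H_I$. A $\Pi_R$-set is \emph{unbranched} along $H_I$ if $T_I$ acts trivially.

Let $\cC$ be a component of a stratum, and let $P=\prod\PP V_R$ over the large parts. Let $S\to P$ be the normalization of $P$ in the algebraic closure of $\CC(P)$ in $\CC(\cC)$. Its general fiber $F(\cC)$ is the set of components of a general fiber of $\cC\dashrightarrow P$. The residue map is locally trivial away from the hyperplanes on which a further partial sum of residues vanishes \cite[Theorem 1.3]{CMST}. The branch locus of $S$ therefore pulls back to a union of such hyperplanes. This union is invariant under rescaling each part, so the branch locus consists of walls. Hence $F(\cC)$ is a transitive $\prod_R\Pi_R$-set.

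A transitive set $F$ is \emph{abelian} if the commutator subgroup acts trivially. We write $F^\ab$ for its largest abelian quotient.

\begin{lemma}\label{lm:special}
Let $E$ be an irreducible subvariety of the compactification of $\cC$, or of a normal blow-up of it. If the map to $P$ is defined at a general point of $E$ and is dominant on $E$, then it factors through a dominant map $E\dashrightarrow S$.
\end{lemma}

\begin{proof}
As $S\to P$ is finite, a rational map from a normal space to $S$ is defined wherever its composition with $S\to P$ is defined.
\end{proof}

\begin{corollary}\label{cor:reduce}
If $\cC$ has a large part and genus $g$, then $F(\cC)$ is a quotient of $F(\cC_0)$ for a component $\cC_0$ of the single-zero stratum of genus zero with $g$ additional pairs of simple poles.
\end{corollary}

\begin{proof}
Glue the additional pairs and break up the zero. This preserves the spin parity, reduces the index modulo $d$, or turns the index $I$ into the rotation number $\gcd(I,d)$. By Theorem~\ref{Thm:LW}, every $\cC$ arises in this way. Now apply Lemma~\ref{lm:special}.
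\end{proof}

\subsection{The boundary of a rigid stratum}\label{Subsec:rigid}

Let $Y$ be a projectivized rigid stratum with large part $R$, and let $\oY$ be its compactification. By Theorem~\ref{Thm:LW}, $Y$ is connected. The map $Y\to\PP V_R$ is \'etale, and $F$ is its general fiber. For brevity, we call the poles outside $R$ \emph{letters}.

No horizontal nodes occur in $\oY$. A top-level component has one zero, possibly of order $0$, and at least two poles. Comparing the order of the zero with the degree of a primitive shows that its differential is not exact. Thus it has nonzero residues, and the residue map extends to $\oY\to\PP V_R$.

In a boundary divisor dominating $H_I$, the lower level is a chain. Each of $I$ and $R\setminus I$ lies on its own top-level component, except that a singleton lies on the lower level. The letters are distributed arbitrarily. For $I=\{p\}$, the ramification index is the sum of the orders of the top-level poles, minus one. If $H_I$ is not simple, then refining $R$ into $I$ and $R\setminus I$ gives a nonempty stratum. Therefore
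\begin{equation}\label{eq:fixed}
T_I\text{ has a fixed point on }F\text{ whenever }H_I\text{ is not simple.}
\end{equation}

The \emph{local group} at $x\in\PP V_R$ is the fundamental group of the complement of the walls in a small ball around $x$. Its orbits on $F$, the \emph{local orbits}, correspond to the connected components of the fiber of $\oY$ over $x$.

\section{One-dimensional strata}\label{Sec:base}

Consider two rigid signatures with the same large part $R$, and let $F,F'$ be their fibers. The components of the stratum formed by these twins are the orbits of $\Pi_R$ on $F\times F'$. If $|R|=3$, then both factors are one-dimensional strata of C-signature in the sense of \cite{LW}.

A relabeling gives an isomorphism $F\cong F'$. There is one further isomorphism. The covers for $(4\mid-2,-2,-2)$ and $(3\mid-1,-1,-1\mid-2)$ both have degree four, and all their meridians are $3$-cycles. There is only one such cover, and it has no nontrivial automorphism. We call the graphs of all these isomorphisms \emph{diagonals}. The following base case is proved in Section~\ref{Sec:C}.

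\begin{proposition}\label{Prop:base}
If $|R|=3$ and one of the two signatures has at most one simple pole, then the complement of the diagonals in $F\times F'$ is a single orbit.
\end{proposition}

\section{Rigid strata}\label{Sec:rigid}

In this section $F$ is the fiber of a rigid stratum.

\begin{proposition}\label{Prop:wall}
A quotient $O$ of $F$ is abelian in each of the following cases:
\begin{itemize}
\item[(i)] $|R|=3$, and $O$ is unbranched along some wall;
\item[(ii)] $|R|\ge4$, $R$ does not consist of four simple poles, and $O$ is unbranched along some non-simple wall;
\item[(iii)] $2\le|A|\le|R|-2$ for some $A\subset R$, and $O$ is unbranched along every wall crossing $H_A$.
\end{itemize}
\end{proposition}

\begin{proof}
In case (i), the cover has at most two branch points, so it is cyclic.

For (ii), suppose that $O$ is unbranched along $H_J$, and let $H_I$ be another non-simple wall that does not cross $H_J$. We claim that $O$ is unbranched along $H_I$. After taking complements, we have $R=I\sqcup J\sqcup K$. Let $E$ be an irreducible boundary divisor over $H_I$. Its top-level component containing $J\cup K$ is either a chain or varies in a connected rigid stratum. Scale it down in the first case, and degenerate it so as to separate $J$ from $K$ in the second. This gives a three-level point of $E$ over a general point $x$ of $H_I\cap H_J$.

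Merging the two lower levels gives a rigid stratum whose large part has three poles, corresponding to $I$, $J$ and $K$. This stratum is connected. The pole corresponding to $I$ is not simple, so its residue vanishes somewhere in the stratum. Thus the local orbit at $x$ that we have reached contains a fixed point of $T_I$. The only walls through $x$ are $H_I,H_J,H_K$, so the local group is abelian modulo $T_J$. Hence $T_I$ is trivial on the image of this local orbit in $O$. Since $E$ was arbitrary, the claim follows.

Any two non-simple walls are joined by a sequence of non-simple walls in which neighbors do not cross. Indeed, if $p\in R$ is not simple, then $H_{\{p\}}$ crosses no wall. Otherwise $|R|\ge5$, and we use two-element subsets, whose disjointness graph is connected. So $O$ is branched only along hyperplanes $r_p=0$. These are in general position in a projective space of dimension at least two. By Zariski's theorem, their complement has abelian fundamental group.

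For (iii), only the case of four simple poles $1,2,3,4$ remains, say with $A=\{1,2\}$. At $r_1=r_3=0$, consider the local orbit whose top level is the chain from $2$ to $4$ without letters. It is the fiber of a rigid stratum with orders $(1,1,2)$ in its large part, so $T_1$ has a $2$-cycle on it. Its image in $O$ is abelian, because $T_{13}$ is trivial. Hence $T_1^2$ is trivial on this image. Every boundary divisor over $H_1$ reaches this local orbit, since its top level is a connected stratum. So $T_1^2=1$ on $O$, and likewise $T_2^2=1$.

The map $(r_1/r_2,r_3/r_4)$ identifies the complement of $H_1,\dots,H_4,H_{12}$ with a product of two thrice-punctured spheres. The fundamental group of the first factor is generated by $T_1,T_2$, so it acts through a dihedral group. Thus $T_1T_2$ generates a normal subgroup of the whole monodromy group of $O$. Now consider the local orbit at $r_1=r_2=0$ whose top level has no letters. Its node has one prong, so $T_1T_2=T_{12}^{-1}$ on it, and this element has a fixed point by \eqref{eq:fixed}. Therefore $T_1T_2=1$ on $O$, and the first factor acts cyclically. The same holds for the second factor.
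\end{proof}

\begin{lemma}\label{lm:thin}
If the signature is thin and has no letters, then $F$ is abelian. Otherwise some $T_I$ has cycles of two different lengths.
\end{lemma}

\begin{proof}
In the first case, all ramification indices over non-simple walls are $1$. So Proposition~\ref{Prop:wall} applies, unless the orders are $(1,1,1)$ and $F$ is a point. If there is a letter, then moving it between the levels changes the ramification index over $H_{\{p\}}$. If the signature is not thin, let $I$ be a non-simple pole of $R$, or any two poles if there is none. Then $T_I$ is nontrivial, and it has a fixed point by \eqref{eq:fixed}.
\end{proof}

\section{Non-rigid strata}\label{Sec:nonrigid}

\subsection{The monodromy is abelian}

\begin{lemma}\label{lm:end}
Let $\cC$ be a component of genus zero, let $R$ be a large part, and let $O$ be a $\Pi_R$-orbit in $F(\cC)$. Suppose that the compactification of $\cC$ contains a differential with at most two levels and the following properties.
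\begin{itemize}
\item The top level is irreducible and contains all non-singleton parts other than $R$.
\item The poles of $R$ on the top level have zero residue.
\item Each lower component has one zero.
\end{itemize}
Let $A_1,A_2,\dots$ be the sets of poles of $R$ on the lower components. Then $O$ is branched only along walls $H_I$ with $I\subset A_j$ for some $j$.
\end{lemma}

\begin{proof}
The groups attached to different parts commute, so all $\Pi_R$-orbits are isomorphic. After a perturbation, the residues outside $R$ are general, and we keep them fixed. Let $u$ be the vector of residues at all but one of the top-level poles of $R$. Then $(t,u)$ is part of a coordinate system. We blow up by substituting $u=t^\ell u'$; without a lower level, $t$ is an auxiliary parameter. The residue vector of $R$ divided by $t^\ell$ now extends to $t=0$. There it is given by $u'$ and the residues of the lower level.

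With the top level fixed, the locus $t=0$ is parametrized by $u'$, a lower-level differential and a prong-matching. Each lower component is rigid or a chain. So these data form a finite unramified cover of the complement in $V_R$ of the stated hyperplanes. As in Lemma~\ref{lm:special}, a component of this cover dominates the cover defined by $O$.
\end{proof}

\begin{proposition}\label{Prop:nonrigid}
If $\cC$ is not rigid, then $F(\cC)$ is abelian. Each of its $\Pi_R$-orbits is a quotient of the fiber of a rigid stratum with the same orders in $R$.
\end{proposition}

\begin{proof}
It suffices to treat one $\Pi_R$-orbit $O$ for each large part $R$.

\smallskip\noindent
\emph{Case 1: $g>0$, or there is another non-singleton part.} By Corollary~\ref{cor:reduce}, we may assume that $g=0$, that there is one zero, and that there is another non-singleton part $R'$. If possible, take $R'$ to be a pair of simple poles, joined by $\beta_1$. Fix $q\in R'$. By Section~\ref{Subsec:trees}, there is a tree $\mathcal T$ on the poles outside $R$ that satisfies their residue conditions and has $q$ as a leaf. Inserting a residueless pole with widths $2C,2D$ into the edge at $q$ changes $\Ind\beta_1$ by $\pm C$ modulo the order of that pole. It does not affect the other arcs. This lets us adjust the invariant \eqref{eq:eps}. Note that $\delta$ divides every order in $R$.

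First put the poles of $R$ alone on the top level. As lower level take $\mathcal T$, with the nodal pole inserted next to $q$. The nodal pole has order $\sum_Rb_p>\delta$, so every value of $\varepsilon$ occurs. By Lemma~\ref{lm:special}, $O$ is a quotient of the fiber of the rigid stratum on $R$ without letters. If that stratum is thin, we are done by Lemma~\ref{lm:thin}.

Suppose that $R=\{1,2,3\}$ with $b_1,b_2\ge2$. As top level take $\mathcal T$ with $1$ and $2$ inserted next to $q$, and put the pole $3$ on the lower level with the zero. This gives $b_1+b_2-3$ consecutive values of $\varepsilon$. These are all the values, unless $\delta=b_1=b_2=2$. In that case the other value is obtained by inserting $3$ as well, with $C=1$. By Lemma~\ref{lm:end}, $O$ is branched at most along $H_3$, so it is a point.

Suppose that $|R|\ge4$, and choose $A\subset R$ with $|A|=2$. Put $A\cup\{q\}$ on one top-level component and all other poles on a second one. Join both to a lower component containing the zero. Changing the prong-matching at one node by one step changes $\varepsilon$ by one. So $\cC$ has a boundary divisor $E$ of this kind.

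Let $V'$ be the space of allowed residues with $h_A+r_q=0$. Then $E$ is a generically finite cover of $\PP V'$. It is branched only where a sum of residues on one top-level component vanishes. A wall $H_I$ crossing $H_A$ is not of this form: on either component we can vary two residues of $R$ oppositely so that $h_I$ changes. The map $\PP V'\dashrightarrow P$ has connected general fibers and is a submersion at a general point of $h_I=0$. By Lemma~\ref{lm:special}, $O$ is unbranched along $H_I$. Proposition~\ref{Prop:wall}(iii) applies.

\smallskip\noindent
\emph{Case 2: $g=0$, all other parts are singletons, and there are several zeroes.} These strata are connected, so every degeneration is available. Merging all zeroes shows that $O$ is a quotient of a rigid fiber. By merging all but one, we may assume that there are two zeroes $z_1,z_2$, of orders $a_1\le a_2$. Then $2\le a_1+1\le\frac12\sum b_p$. Let $p_1\in R$ have the least order. Choose integers $0\le k_p\le b_p$ with sum $a_1+1$ such that:
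\begin{itemize}
\item $k_{p_1}=0$, and $k_p<b_p$ for $p\notin R$;
\item $k_p>0$ for at least two poles of $R$;
\item $k_p<b_p$ for at least two poles of $R$, unless $R$ consists of three simple poles.
\end{itemize}
This is possible. Indeed, the sum over $R$ can be any integer from $2$ to $\sum_Rb_p-b_{p_1}-1\ge\frac12\sum_Rb_p$, and it is $2$ in the excepted case. Each other pole contributes any integer from $0$ to $b_p-1\ge b_p/2$.

Let $A=\{p:k_p=b_p\}$ and $B=\{p:k_p=0\}$, and let $M$ be the set of remaining poles. If $M\neq\emptyset$, there is a residueless sphere with poles $M$ and zeroes of orders $\sum_Mk_p-1$ and $\sum_M(b_p-k_p)-1$ \cite[Proposition 2.3]{CC}. Below these zeroes attach a sphere carrying $z_1$ and $A$, and a sphere carrying $z_2$ and $B$. If $A=\emptyset$, the first zero is $z_1$ itself. If $M=\emptyset$, join the two spheres by a horizontal node instead. By Lemma~\ref{lm:end} or Lemma~\ref{lm:special}, $O$ is branched only along walls $H_I$ with $I\subset A$ or $I\subset B$. Outside the excepted case, each of $A$ and $B$ misses two poles of $R$. So Proposition~\ref{Prop:wall}(i) or (iii) applies.

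In the excepted case, $R=\{1,2,3\}$ and $A=\{2,3\}$. Put $a=a_1$. The sphere containing $z_1$ carries
\[
\lambda\Big(\frac{x-s}{x-1}\Big)^{a}\frac{dx}{x},\qquad\text{so that}\qquad [r_1:r_2:r_3]=[1-s^a:s^a:-1].
\]
If $a=1$, then $M=\emptyset$ and $O$ is a point. Otherwise normalize $r_1=1$, which fixes the other sphere. A prong at $x=1$ is then an $(a-1)$-st root of $(1-s)^a/(1-s^a)$. The resulting cover dominates $O$, so $T_2^{a}=T_1^{a-1}=1$ on $O$. The three poles play symmetric roles. Hence $T_i^a=T_i^{a-1}=1$ for all $i$, and $O$ is a point.
\end{proof}

\subsection{Roots of residues}

Let $\theta$ be a $\QQ/\ZZ$-valued function supported on the simple poles in large parts, with sum zero on each part. The monodromy of $r^\theta=\prod r_p^{\theta_p}$ is a character of $\prod\Pi_R$. It occurs in $\CC[F(\cC)]$ if and only if $r^\theta$ is single-valued on $\cC$.

\begin{proposition}\label{Prop:theta}
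For any component $\cC$, rigid or not, the characters of $F(\cC)^\ab$ form the group $\Theta$ of Definition~\ref{Def:theta}.
\end{proposition}

\begin{proof}
We first construct the roots. In case (i), put $p=0$ and $q=\infty$. Then $\omega=f^d\,dx/x$ with $f$ rational, and $r_p/r_q=-(f(0)/f(\infty))^d$.

In case (ii) we use the isotropic subspace of Mumford \cite{Mu}. Write $\operatorname{div}\omega=2\Delta-Q$, where $Q$ is the divisor of the $2n$ simple poles. The image of the evaluation map $H^0(\Delta)\to\CC^Q$ has dimension $h^0(\Delta)-h^0(\Delta-Q)=\chi(\Delta)=n$. By the residue theorem for $f^2\omega$, it is isotropic for the form $\sum r_px_p^2$. On a dense open subset of $\cC$, it is the graph of a linear map $N:\CC^{Q_1}\to\CC^{Q_2}$, for a fixed decomposition $Q=Q_1\sqcup Q_2$. Isotropy gives $\prod_{Q_1}r_p=(-1)^n(\det N)^2\prod_{Q_2}r_p$. So $\prod_Qr_p$ is a square. Each part that is a pair of simple poles contributes a square to this product, and we obtain the required root.

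Conversely, take a character of $F(\cC)^\ab$. By \eqref{eq:fixed} and Proposition~\ref{Prop:nonrigid}, it is trivial on the meridians of non-simple walls. So it comes from some $\theta$. Suppose that $\theta_p\ne0$, with $p\in R$. Since $p$ is an unpaired simple pole, both our stratum and the stratum of $\cC_0$ in Corollary~\ref{cor:reduce} are connected.

Consider a two-level differential with one node, whose lower level consists of a zero of order $a$ and a set $J$ of poles. A loop around this boundary divisor gives
\begin{equation}\label{eq:test}
\Big(a+1-\sum_{x\in J}b_x\Big)\sum_{x\in J}\theta_x=0 .
\end{equation}
Taking for $J$ one simple pole in a large part shows that $a\theta=0$ for the order $a$ of every zero.

Now work in $\cC_0$. Let $x\ne p$ be a pole that is not paired with a simple pole, and assume that $x\notin R$ if $|R|=3$. The degeneration with $J=\{p,x\}$ exists by Section~\ref{Subsec:trees}, and \eqref{eq:test} gives
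\begin{equation}\label{eq:two}
b_x(\theta_p+\theta_x)=0 .
\end{equation}
In particular, no simple pole is paired with a non-simple one. If $|R|=3$, write $R=\{p,p',x\}$ with $\theta_{p'}\ne0$. On a rigid fiber, $T_p$ has a cycle of length $b_x$, so $b_x\theta_p=0$. Then $x$ is not simple and $\theta_{p'}=-\theta_p$, so \eqref{eq:two} also holds within $R$. Finally, if $\{x,y\}$ is a pair of simple poles of $\cC_0$, then $J=\{p,x,y\}$ gives $2\theta_p=0$.

Thus every order other than $-1$ annihilates $\theta_p$, and $\theta_x=-\theta_p$ at every other unpaired simple pole. Moreover $2\theta_p=0$ if $g>0$, if there is a pair of simple poles, or if there are three unpaired simple poles. This says that $\theta\in\Theta$.
\end{proof}

\section{Strata of twins}\label{Sec:twins}

Let $\mu,\mu'$ be rigid signatures with the same large part $R$, with strata $Y,Y'$ and fibers $F,F'$. For $j,k\in R$, let $L_{jk}\in\PP V_R$ be the point at which all other residues vanish.

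\begin{proposition}\label{Prop:twins}
Suppose that $\mu'$ is not special. Every invariant function $\Phi:F\times F'\to\CC$ is the sum of a function pulled back from $F^\ab\times F'^{\ab}$ and a linear combination of indicator functions of diagonals.
\end{proposition}

\begin{proof}
An invariant function that factors through $F\times F'^\ab$ also factors through $F^\ab\times F'^\ab$. By Lemma~\ref{lm:thin}, we may therefore assume that $\mu'$ is not thin. We use induction on $|R|$. The case $|R|=3$ is Proposition~\ref{Prop:base}, so let $|R|\ge4$.

\smallskip\noindent
\emph{Case 1: $\mu'$ has at most one simple pole.} If the same holds for $\mu$, we arrange that $\mu'$ has at least as many poles as $\mu$. Fix $k\in R$ such that all other poles of $\mu'$ are non-simple. The space $\mathcal Z=\oY\times_{\PP V_R}Y'$ is \'etale over $\oY$, hence smooth. Its connected components are the orbits on $F\times F'$, and each of them surjects onto $Y'$.

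For distinct $i,j\ne k$, let $\Lambda_{ij}$ be the line on which the residues outside $\{i,j,k\}$ vanish. Over it, $Y'$ is a stratum of C-signature with at least one letter. Over a general point of $\Lambda_{ij}$, the top level of a point of $\oY$ also lies in a stratum of C-signature. Keeping the lower levels fixed, each component of the fiber product of these two strata gives a curve in $\mathcal Z$. By Proposition~\ref{Prop:base}, this component is either the graph of a relabeling or the unique other one. In the second case we call the curve \emph{main}.

Let $E_j\subset\oY$ be the boundary divisor whose top level has only the poles $j,k$. It lies over $L_{jk}$, and it is connected because its lower level is rigid. Let $y'\in Y'$ be any chain over $L_{jk}$; such chains exist. A relabeling does not match a boundary point with an interior point. So the closure of every main curve over $\Lambda_{ij}$ meets the connected set $E_j\times\{y'\}$. Varying $i$ and $j$, we see that all main curves lie in one component of $\mathcal Z$.

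Let $Z$ be any other component. It contains curves over every $\Lambda_{ij}$, and all of them are graphs. So $\mu$ and $\mu'$ have the same orders in $R$. By our assumption on the numbers of poles, these curves have no lower level. Thus $Z$ contains a pair $(y,y')$ of chains from $j$ to $k$ that differ by a bijection of their poles. This bijection is unique, as a path has no symmetry fixing its ends. The pair lies on a graph over $\Lambda_{ij}$ for every $i$, so the bijection fixes every $i\in R$. Hence it is a relabeling, and $Z$ is its diagonal.

\smallskip\noindent
\emph{Case 2: $\mu'$ has two simple poles $j,k$.} Let $\bar R$ be obtained from $R$ by replacing $j,k$ with one pole $*$. The local group at $L_{jk}$ has a central element $\zeta$, the rotation of all small residues, and the quotient by $\zeta$ is $\Pi_{\bar R}$. Write $F=\bigsqcup_WF_W$ according to the top-level chain $W$ over $L_{jk}$. Let $F'_0\subset F'$ correspond to the chain with no inner pole. Its node has one prong, so $\zeta$ acts trivially on $F'_0$. Thus $F'_0$ is the fiber of the signature obtained from $\mu'$ by replacing $j,k$ with a double pole $*$. This signature is not thin. The function $\Phi$ induces a $\Pi_{\bar R}$-invariant function on each $(F_W/\zeta)\times F'_0$.

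If $W$ contains a third pole of $R$, then it is not a limit of the boundary divisors over $H_{\{j,k\}}$. So $T_*$ acts trivially on $F_W$, and our function depends only on a quotient of $F'_0$ that is unbranched along $H_*$. This quotient is abelian by Proposition~\ref{Prop:wall}.

Otherwise, $F_W/\zeta$ is the fiber of a rigid signature in which the order of $*$ is the sum of the orders in $W$. The induction hypothesis applies. Since $*$ is non-simple in both signatures, any diagonal comes from a relabeling. In that case $*$ is a double pole, so $W$ consists of two simple poles. The relabeling then extends to one between $\mu$ and $\mu'$.

After subtracting diagonals from $\Phi$, we may thus assume that for $x'\in F'_0$ the function $\Phi(\cdot,x')$ depends only on the image of $x'$ in $F_0'^{\ab}$. Let $O$ be the quotient of $F'$ identifying points with the same function $\Phi(\cdot,x')$. The image of $F'_0$ in $O$ is abelian. Since $\mu'$ is not thin, there is a nonempty $I\subsetneq R\setminus\{j,k\}$ that is not a single simple pole. By \eqref{eq:fixed}, $T_I$ is trivial on the image of $F'_0$. In every boundary divisor of $\oY{}'$ over $H_I$, the component containing $R\setminus I$ varies in a connected rigid stratum. So this divisor reaches the local orbit $F'_0$. Therefore $O$ is unbranched along $H_I$, and it is abelian by Proposition~\ref{Prop:wall}(ii).
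\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:twins}]
By Proposition~\ref{Prop:theta}, there are $|\Theta_v\cap\Theta_w|$ orbits on $F^\ab\times F'^\ab$. If one signature is thin without letters, these give all the orbits. Otherwise there are exactly $\iota$ diagonals. By Proposition~\ref{Prop:twins}, the pairs off the diagonals that lie over one orbit of $F^\ab\times F'^\ab$ form at most one orbit. It remains to see that such pairs exist.

This is clear if $\iota=0$, and for the pair of covers of degree four. Suppose that it fails for identical twins. Then each fiber of $F\to F^\ab$ lies in an orbit of the group $\Sigma$ of relabelings, so $F/\Sigma$ is abelian. A tree has no symmetry fixing its leaves, so $\Sigma$ permutes the cycles of each $T_I$ freely. Hence all cycles of $T_I$ on $F$ have the same length, which contradicts Lemma~\ref{lm:thin}.
\end{proof}

\section{General cases}\label{Sec:general}

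We return to the notation of the introduction and put $F_v=F(\cC_v)$. The space $V$ is the direct sum of the cycle spaces $V_\fb$ of the blocks $\fb$ of $G$, that is, of its maximal $2$-connected subgraphs. Each non-singleton part $R$ of $\fR_v$ is the set of edges at $v$ in some block $\fb$, and $V_\fb\to V_R$ is surjective. Let $U\subset V$ be the set where $h_I\neq0$ for every nonempty proper subset $I$ of such a part. Then $\pi_1(U)$ acts on each $F_v$ through its full monodromy group.

\begin{lemma}\label{lm:orbits}
The components of $\cH_{\underline\cC}$ correspond to the orbits of $\pi_1(U)$ on $\prod_vF_v$.
\end{lemma}

\begin{proof}
Let $\cH'$ be the space of $(r,(\omega_v))\in U\times\prod\cC_v$ such that, on each non-singleton part $R$ of each $\fR_v$, the residues of $\omega_v$ are $t_R\,r|_R$ for some $t_R\in\CC^*$. It is smooth over $U$, and the components of a general fiber form the set $\prod F_v$. So its components are the orbits.

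Rescaling $\omega_v$ by $s_v$ and $V_\fb$ by $s_\fb$ multiplies $t_R$ by $s_v/s_\fb$. The incidence graph of vertices and blocks is a forest, so this homomorphism of tori has a section. Thus $\cH'$ is the product of a torus and the locus where all $t_R=1$. This locus is a dense Zariski open subset of the smooth space $\cH_{\underline\cC}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:general}]
\emph{Step 1: twins split off.} Let $v,w$ be twins with large part $R$ in the block $\fb$. A cycle in $\fb$ passes through $v$ if and only if it passes through $w$. So $\fb$ is a union of $|R|$ branches meeting only at $v$ and $w$, each with one edge at $v$ and one at $w$. In particular, a vertex has at most one twin.

Fix $r\in U$. For $\rho\in V_R$ off the walls, multiply $r$ by $\rho_p/r_p$ on the branch of $p$. This realizes every loop in $\Pi_R$ without changing the projectivized residues of any part at any other vertex. Hence the twins contribute the factor $\nu(v,w)$, and we omit $F_v\times F_w$ from the product.

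\smallskip\noindent
\emph{Step 2: the other factors may be abelianized.} The non-rigid factors are abelian by Proposition~\ref{Prop:nonrigid}. We replace the remaining rigid factors $F_v$ by $F_v^\ab$ one at a time, in order of decreasing $|R_v|$. Let $v$ be the next vertex, with large part $R$ in the block $\fb$. Let $N\subset\pi_1(U)$ be the kernel of the action on the other current factors. It suffices to show that $F_v/N$ is abelian, since then the replacement does not change the set of orbits.

For $w\ne v$ and $p,p'\in R$, write $p\sim_wp'$ if $p=p'$ or if some cycle through $p$ and $p'$ avoids $w$. Evaluating on such a cycle gives the following fact.
\begin{itemize}
\item[$(*)$] If $\sum_R\alpha_pr_p$ is a combination of residues at $w$ on $V$, then $\alpha$ is constant on the classes of $\sim_w$.
\end{itemize}
Suppose that all classes of $\sim_w$ are singletons. Then the edges in $R$ lead to distinct components of $\fb\setminus\{v,w\}$, and each of these is joined to $w$. If $w$ is rigid, it follows that $|R_w|>|R|$ or that $w$ is a twin of $v$. Thus $\sim_w$ has a class with at least two elements whenever the current factor at $w$ is not abelian. Recall also from Proposition~\ref{Prop:theta} that abelian factors are branched only along hyperplanes $r_x=0$.

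Let $|R|=3$. The local group of $U$ at a general point of $\{r|_R=0\}$ surjects onto $\Pi_R$. By $(*)$, at most one wall of each other non-abelian factor passes through this point. So the commutator subgroup of the local group lies in $N$, and $F_v/N$ is abelian.

Let $|R|\ge4$. We find $A\subset R$ with $2\le|A|\le|R|-2$ such that no wall crossing $H_A$ is a branch hyperplane of another factor. The meridians of these walls then lie in $N$, and Proposition~\ref{Prop:wall}(iii) applies. Take a minimal subtree of $\fb\setminus\{v\}$ containing the far ends of the edges in $R$, and attach these edges to it as separate leaves.

Suppose that some edge of this tree splits the leaves into sets $A$ and $R\setminus A$ of size at least two. Any $w$ misses one of the two sides, so one of these sets lies in a single class of $\sim_w$. By $(*)$, this $A$ works.

Otherwise the tree is a subdivided star, with center $u$. Deleting an edge, or a vertex other than $u$, leaves all but at most one of the leaves connected. So a form $h_I$ with $2\le|I|\le|R|-2$ is neither a multiple of a single residue nor a combination of residues at a vertex $w\ne u$. If $u$ carries a non-abelian factor, let $A$ consist of two $\sim_u$-equivalent poles. If not, any two poles will do.

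\smallskip\noindent
\emph{Step 3: counting.} By Proposition~\ref{Prop:theta}, the permutation representation on $\prod F_v^\ab$ is the sum of the characters of $r^\theta$ for $\theta\in\bigoplus\Theta_v$. The number of orbits is the number of these characters that are trivial on $\pi_1(U)$. Testing on meridians shows that these are exactly the balanced $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:nosimple}]
Without simple poles, all $\Theta_v$ vanish and no signature is thin. Theorems~\ref{Thm:general} and~\ref{Thm:twins} give the count. By Step 1, a component is determined by its orbits on the sets $F_v\times F_w$ for twins $v,w$. Each such orbit is the diagonal of a relabeling or the complement of all diagonals.
\end{proof}

\section{Strata of C-signature}\label{Sec:C}

In this section we prove Proposition~\ref{Prop:base}. Let $R=\{1,2,3\}$, with orders $e_1,e_2,e_3$. We use a subgroup of $\Pi_R$ with a single nontrivial orbit, in the spirit of Jordan's criterion for double transitivity.

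\subsection{Boundary points and equatorial arcs}

The real line in $\PP V_R$ is cut into three arcs by $H_1,H_2,H_3$. Their lifts to $\oY$ are the equatorial arcs of \cite{LW}. They correspond to the trees of Section~\ref{Subsec:trees}, up to reversing all edges.

An \emph{interior point} over $H_3$ is a chain from $1$ to $2$ passing through $3$, and it is unramified. A boundary point over $H_3$, or \emph{cusp}, consists of a top-level chain from $1$ to $2$ and a lower-level chain from $3$ to the node. We call these its \emph{chain} and its \emph{leg}. The arcs ending at the cusp are obtained by attaching the leg at a sector of the chain. A half-turn around $H_3$ moves the leg to the next sector along the contour of the chain; see \cite{GT} and \cite[Section 9]{LW}. The same applies to $H_1$ and $H_2$.

Label each sector by the other end of its arc. Suppose that the chain has letters $l_1,\dots,l_k$, read from $1$ to $2$. Attaching the leg at the $j$-th sector of a corner of width $n$ creates corners of widths $j$ and $n+1-j$. It follows that the labels along the contour are
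\begin{equation}\label{eq:contour}
B\,a\,B\cdots a\,B\quad[l_1]\cdots[l_k]\quad A\,b\,A\cdots b\,A\quad[l_k]'\cdots[l_1]',
\end{equation}
where a letter $l$ of order $c$ and widths $2C,2D$ contributes
\[
[l]=A_l^{C}B_l^{c-1}A_l^{C-1}B_l^{c-2}\cdots A_l^1B_l^{D},\qquad
[l]'=B_l^{D}A_l^{c-1}B_l^{D-1}A_l^{c-2}\cdots B_l^1A_l^{C}.
\]
The symbols have the following meaning.
\begin{itemize}
\item The $a$'s are $e_1-1$ distinct interior points over $H_1$, and the $b$'s are $e_2-1$ distinct interior points over $H_2$.
\item $A$ and $B$ are the cusps over $H_1$ and $H_2$ whose legs contain all of $l_1,\dots,l_k$.
\item $A_l^\lambda$ is a cusp over $H_1$ whose leg contains the letters before $l$, and $B_l^\lambda$ is a cusp over $H_2$ whose leg contains the letters after $l$. In their chains, $l$ has \emph{parameter} $\lambda$: its corner following the edge that comes from $3$ has width $2\lambda$.
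\end{itemize}

Let $\gamma$ be the path that runs along the real line from $H_1$ toward $H_3$, makes three half-turns around $H_3$, and continues to $H_2$. Let $\Gamma\subset\Pi_R$ be generated by the meridians at its two ends. The lifts of $\gamma$ are the edges of a graph $\cG$ on the points over $H_1$ and $H_2$. The components of $\cG$ are the $\Gamma$-orbits on $F$, and its isolated edges are the fixed points. In \eqref{eq:contour}, each label over $H_1$ is joined to the third label after it.

\begin{lemma}\label{lm:Gamma}
If $|F|>1$, then the points not fixed by $\Gamma$ form one orbit, which contains more than half of $F$. If $e_1,e_2\ge2$, there are fixed points. Otherwise there is none, except for exactly one when the signature is $(c+1\mid-1,-1,-1\mid-c)$.
\end{lemma}

\begin{proof}
First let $e_3=1$, and let $n$ be the number of letters. We show by induction on $n$ that $\cG$ consists of one \emph{main} component and the following isolated edges:
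\begin{itemize}
\item[(a)] if $e_1,e_2\ge2$, one edge $ab$ for each cusp over $H_3$ whose chain has no letters;
\item[(b)] if $e_1=e_2=1$ and $n=1$, the edge $AB$ of the chain with $D=1$.
\end{itemize}

Let $n=0$. If $e_1=1$ or $e_2=1$, then one side of the bipartite graph $\cG$ is a single vertex. Otherwise the last $a$ is joined to the first $b$, the other $a$'s to $B$, the other $b$'s to $A$, and $A$ to $B$.

Let $n\ge1$. Consider the cusps over $H_3$ whose leg has the letter $l$ next to $3$, with parameter $\lambda$. Their edges form a copy $\cG(l,\lambda)$ of the graph for the signature without $l$. Let $M(l,\lambda)$ be its main component. All other edges come from contours \eqref{eq:contour} with $k=n$. On these contours, $A_l^\lambda$ and $B_l^\lambda$ are cusps in $\cG(l,\lambda)$. Unless $e_1=e_2=1$ and $n=2$, they lie in $M(l,\lambda)$.

For $C=c-1$, the block $[l]$ joins $A_l^\lambda$ to $B_l^{\lambda-1}$ for $2\le\lambda\le c-1$. Consecutive blocks $[l][l']$ join $A_l^1$ to $B_{l'}^{c'-1}$. Outside the excepted case, these edges connect all the $M(l,\lambda)$.

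In the excepted case, $\cG(l,\lambda)$ also has an isolated edge $I(l,\lambda)$. Take the chain $l,l'$ with $D=D'=1$. Then $A_l^\lambda$ and $B_{l'}^\lambda$ lie in main components, while $B_l^\lambda$ and $A_{l'}^\lambda$ lie on isolated edges. The contour joins $M(l,\lambda)$ to $I(l,\lambda-1)$ and $I(l',\lambda)$ to $M(l',\lambda-1)$. It also joins $I(l',1)$ to $M(l',1)$ and $M(l,1)$ to $M(l',c'-1)$. Together with the chain $l',l$, this connects all these pieces.

It remains to attach the labels $a,b,A,B$ of a contour with $k=n$. The last $a$ and the first $b$ are joined to labels of letters. The other $a$'s are joined to $B$, and the other $b$'s to $A$. If $e_1\ge2$, the second $B$ is joined to a label of a letter. If $e_2\ge2$, so is the second last $A$. If the primed blocks have at least four labels in total, then the last $A$ and the first $B$ are joined to labels of letters. If not, then $n=1$ and $D=1$, and these two are joined to each other. So only the edge (b) stays isolated, and the induction is complete.

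For $e_3\ge2$, the graph has the same vertices and these same edges. It has one further edge, joining two cusps, for each interior point over $H_3$. The chain $1,l,3,2$ with $D=1$ attaches the edge (b) to the main component.

Finally, each isolated edge comes from its own cusp of ramification index at least $3$. So at most a third of $F$ is fixed.
\end{proof}

\begin{lemma}\label{lm:etale}
Suppose that at most one $e_i$ equals $1$. If $\oY\to S\to\PP V_R$ is a factorization through a smooth curve $S$ of degree greater than one, then $\oY\to S$ is unramified.
\end{lemma}

\begin{proof}
Suppose that it is ramified at a cusp over $H_k$. Then a nontrivial rotation of the contour preserves the images in $S$ of the labels. Choose $i\ne k$ with $e_i\ge2$. Among the labels over $H_i$, the interior points form a nonempty proper interval, which no nontrivial rotation preserves. So some cusp $y$ over $H_i$ has the same image as an interior point, and this image is unramified over $\PP V_R$. Choose $j\ne i$ with $e_j\ge2$. Some arc joins $y$ to an interior point over $H_j$. Its image in $S$ is fixed by the meridians at both ends. These generate $\Pi_R$, so $S$ has degree one.
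\end{proof}

\subsection{Components of the fiber product}

\begin{proof}[Proof of Proposition~\ref{Prop:base}]
We may assume that $e_1',e_2'\ge2$ and $|F|>1$. Let $F_\Gamma\subset F$ and $F'_\Gamma\subset F'$ be the fixed sets of $\Gamma$; the second is nonempty. Let $Z\subset F\times F'$ be an orbit. Its slices over all points of $F$ and of $F'$ have the same density as $Z$. A slice over a fixed point is $\Gamma$-invariant. By Lemma~\ref{lm:Gamma}, exactly one orbit has density greater than $1/2$. We show that any other orbit $Z$ is a diagonal.

By the same lemma, for $(x,x')\in Z$ we have $x\in F_\Gamma$ if and only if $x'\in F'_\Gamma$. Consider the equivariant maps
\[
x\mapsto\{g\in\Pi_R:gx\in F_\Gamma\},\qquad x'\mapsto\{g\in\Pi_R:gx'\in F'_\Gamma\}.
\]
They agree on $Z$ and are not constant. So they define a common quotient $S$ of $\oY$ and $\oY{}'$ of degree greater than one. By Lemma~\ref{lm:etale}, $\oY{}'\to S$ is unramified. Since $F_\Gamma\neq\emptyset$, Lemma~\ref{lm:Gamma} leaves two cases.

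Suppose that $\mu=(c+1\mid-1,-1,-1\mid-c)$. Then $|F_\Gamma|=1$, so $S=\oY$. Over each $H_i$, the curve $\oY$ has $c-1$ ramified points, all of index $c+1$. Every cusp of $\oY{}'$ is ramified, so it has index $c+1$. Thus $\mu'$ has no letters, and $\oY{}'$ has one cusp over each $H_i$. This forces $c=2$ and $e'_1=e'_2=e'_3=2$, and $Z$ is the diagonal of the two covers of degree four.

Suppose that $e_1,e_2\ge2$. Then $\oY\to S$ is also unramified, so points that correspond under $Z$ have the same ramification index. The least index greater than one over $H_i$ is $e_j+e_k-1$, where $\{i,j,k\}=R$. Hence $e_i=e_i'$ for all $i$.

Take corresponding cusps over $H_3$ of maximal index. Their chains contain all the letters, and $Z$ matches their contours sector by sector. Let $c_i$ be the order of $l_i$. In \eqref{eq:contour}, the labels over $H_1$ begin with $e_1-1\ge1$ points of index $1$. For $i=1,\dots,k$ there follow $C_i$ points of index $e_2+e_3-1+c_i+\dots+c_k$, and then comes a point of index $e_2+e_3-1\ge2$. So the cyclic sequence of indices determines the starting point, and the orders and widths of all the letters. The two chains therefore differ by a relabeling, which matches their sectors in the same way as $Z$. Thus $Z$ meets the diagonal of this relabeling, and so it is equal to it.
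\end{proof}

\begin{thebibliography}{99}

\bibitem{BCGGM} M.~Bainbridge, D.~Chen, Q.~Gendron, S.~Grushevsky, and M.~M\"oller, \emph{The moduli space of multi-scale differentials}, arXiv:1910.13492.

\bibitem{Bo} C.~Boissy, \emph{Connected components of the strata of the moduli space of meromorphic differentials}, Comment. Math. Helv. 90 (2015), 255--286.

\bibitem{CC} D.~Chen and Q.~Chen, \emph{Principal boundary of moduli spaces of abelian and quadratic differentials}, Ann. Inst. Fourier 69 (2019), 81--118.

\bibitem{CGPT} D.~Chen, Q.~Gendron, M.~Prado, and G.~Tahar, \emph{Isoresidual curves}, arXiv:2412.16810.

\bibitem{CMST} D.~Chen, S.~Mullane, N.~Salter, and G.~Tahar, \emph{The residual map as a stratified fibration over the resonance arrangement}, arXiv:2611.07499.

\bibitem{CMZ} M.~Costantini, M.~M\"oller, and J.~Zachhuber, \emph{The Chern classes and Euler characteristic of the moduli spaces of Abelian differentials}, Forum Math. Pi 10 (2022), e16.

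\bibitem{GT} Q.~Gendron and G.~Tahar, \emph{Isoresidual fibration and resonance arrangements}, arXiv:2007.14872.

\bibitem{KZ} M.~Kontsevich and A.~Zorich, \emph{Connected components of the moduli spaces of Abelian differentials with prescribed singularities}, Invent. Math. 153 (2003), 631--678.

\bibitem{Lee} M.~Lee, \emph{Connected components of strata of residueless meromorphic differentials}, Geom. Dedicata 218 (2024).

\bibitem{LW} M.~Lee and Y.~M. Wong, \emph{Connected components of generalized strata of meromorphic differentials with residue conditions}, arXiv:2504.20165.

\bibitem{Mu} D.~Mumford, \emph{Theta characteristics of an algebraic curve}, Ann. Sci. \'Ecole Norm. Sup. (4) 4 (1971), 181--192.

\end{thebibliography}

\end{document}
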